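\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}

\title{Motion of arbitrary discrete interfaces through mushy layers:\\ uniqueness and memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the limit of the minimizing movements of a planar ferromagnetic system with weak inclusions, which Braides and Solci computed for rectangles. We allow any bounded initial set, all times and any limit ratio between the time and space scales. The limit satisfies a comparison principle, although its velocity may be a discontinuous function of the curvature. Hence it is unique, and the whole sequence converges, for all but countably many sets of any strictly nested family. When the mushy layers melt, the limit is a crystalline motion with the law found for rectangles. When they are frozen, that law fails for general sets: the motion remembers its initial datum, meets only dry friction in the regions already swept, and may jump in time.
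\end{abstract}

\section{Introduction}
The scheme of Almgren, Taylor and Wang \cite{ATW} produces a motion by curvature by minimizing, at each time step of length $\tau$, the sum of a perimeter and a dissipation. For crystalline perimeters in the plane it gives motion by crystalline curvature \cite{AT}. Braides, Gelli and Novaga \cite{BGN} applied it to subsets of $\e\ZZ^2$ and found that the limit depends on
\begin{equation}\label{gamma}
\gamma=\lim_{\e\to0}\frac\tau\e .
\end{equation}
For $0<\gamma<\infty$ the velocity of a side is a step function of its curvature, and long sides are pinned. Their analysis follows the individual sides through ordinary differential equations. It covers rectangles, polyrectangles and some more general sets. Later work on periodic, random and multi-phase systems \cite{BSc,Sc,Ruf,CFS} also deals with special shapes. Chambolle, De Gennaro and Morini \cite{CDM} treat arbitrary sets in any dimension, but for homogeneous interactions and for a different scheme, designed to remove pinning and drift.

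Braides and Solci \cite{BS} considered a double-porosity energy (see \cite{BCPS}), with strong bonds of weight $\beta\e$ and weak bonds of weight $\alpha\e^2$. They showed that a rectangle evolves into a `bulky' rectangle surrounded by a `mushy layer' of weak sites. This layer stays forever if $4\alpha\gamma<1$, and melts at the next step if $4\alpha\gamma>1$. In both cases a side of length $L$ moves in the limit with speed
\begin{equation}\label{law}
v=\frac2\gamma\Big\lfloor\max\Big\{\frac{2\beta\gamma}{3L}-\frac{2\alpha\gamma}3+\frac16,\ \frac{\beta\gamma}{2L}+\frac14\Big\}\Big\rfloor .
\end{equation}
They indicate, without proof, that this law carries over to polyrectangles and more general sets.

In this paper we study the same scheme for every bounded initial set, past all singularities, and for every $\gamma\in(0,\infty]$. For $4\alpha\gamma>1$ we prove that the limit obeys \eqref{law} in a weak sense. For $4\alpha\gamma<1$ we show that the extension of \eqref{law} is false already for polyrectangles, and we find the correct limit. The reason is that the boundary of a non-convex set may enter an old mushy layer. There the dissipation does not grow with the distance travelled, so that a region of positive area can be crossed in no time. In both cases we prove a comparison principle, which gives generic uniqueness. The restriction to generic data cannot be removed.

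Several tools come from the theory of viscosity solutions. These are upper limits of approximation schemes \cite{BaSo}, doubling of variables \cite{CIL}, and tests by facets, which were developed for continuous crystalline laws by Giga and Giga \cite{GG} and Giga and Po\v z\'ar \cite{GP}. We state comparison in terms of distances and deduce generic uniqueness in the usual way, as for instance in \cite{CMP}. Our conditions at jumps are modelled on the stability condition for rate-independent systems \cite{MR}; for viscosity solutions with dry friction see \cite{CD}. We use none of the results of those works. The observation that lets us handle discontinuous laws is that, when a convex and a concave facet face each other at the minimal distance, the concave one is \emph{strictly} longer.

\section{Discrete setting and statement of the results}
All distances are taken in the norm $\|\cdot\|=\|\cdot\|_\infty$. We write $Q_r=[-r,r]^2$ and $X^r=X+Q_r$, while $X^c$ is the complement of $X$. The symbol $|X|$ denotes area, or length for subsets of a line. A \emph{polyrectangle} is a finite union of closed non-degenerate coordinate rectangles, or the closure of the complement of such a union. The perimeter is denoted by $P$.

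The points of $W=(2\ZZ)^2$ are the \emph{weak sites}. The other points of $\ZZ^2$ are \emph{strong sites}; we call them \emph{nodes} if both coordinates are odd, and \emph{links} otherwise. A nearest-neighbour bond is weak if it has an endpoint in $W$, and strong otherwise. Thus even rows and columns consist of weak bonds, and odd ones of strong bonds. Let $P_s(I)$ and $P_w(I)$ be the numbers of strong and weak bonds \emph{cut} by $I\subset\ZZ^2$, that is, with exactly one endpoint in $I$.

Fix $\alpha,\beta>0$. As in \cite{BS}, a \emph{discrete motion} is a sequence of finite sets $I_n\subset\ZZ^2$ such that $I_n$ minimizes
\begin{equation}\label{scheme}
I\mapsto \e\beta P_s(I)+\e^2\alpha P_w(I)+\frac{\e^3}\tau\sum_{i\in I\triangle I_{n-1}}|d(i)|,
\qquad d(i)=\dist(i,I_{n-1})-\dist(i,\ZZ^2\setminus I_{n-1}).
\end{equation}
Minimizers exist because $d(i)\to\infty$ as $\|i\|\to\infty$. They need not be unique. We set
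\[
a=\alpha\tau/\e,\qquad b=\beta\tau/\e^2,\qquad \F=bP_s+aP_w,
\]
so that \eqref{scheme} is $\e^3/\tau$ times $\F(I)+\sum_{I\triangle I_{n-1}}|d|$.

We say that a discrete motion is

$\bullet$ \emph{frozen} if $4a\le1$ and $I_n\cap W=I_0\cap W$ for all $n$;

$\bullet$ \emph{melting} if $4a\ge1$, no weak site with its four neighbours outside $I_{n-1}\cup I_n$ belongs to $I_n$, and every weak site with its four neighbours in $I_{n-1}\cap I_n$ belongs to $I_n$.

\begin{lemma}\label{types}
Every discrete motion is frozen if $4a<1$ and melting if $4a>1$. If $4a=1$, motions of both types exist from every initial set.
\end{lemma}

The proof is given in the next section. From now on $\e,\tau\to0$ along a sequence satisfying \eqref{gamma} with $\gamma\in(0,\infty]$. The motions, whose dependence on $\e$ is omitted, are either all frozen (the \emph{frozen case}, where $4\alpha\gamma\le1$) or all melting (the \emph{melting case}, where $4\alpha\gamma\ge1$). They \emph{start from} a bounded set $A\subset\RR^2$ if
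\begin{equation}\label{init}
\e I_0\subset A^{\delta_\e},\qquad \e(\ZZ^2\setminus I_0)\subset (A^c)^{\delta_\e}\qquad\text{for some }\delta_\e\to0 .
\end{equation}
An example is $I_0=\ZZ^2\cap\e^{-1}A$. We denote by $N_n$ the set of nodes of $I_n$ and represent the \emph{bulky part} by the polyrectangle
\[
U_n=\e(N_n+Q_1).
\]
The \emph{upper limit} of the sets $I_n$ is the closed set of all $(x,t)\in\RR^2\times[0,\infty)$ that are limits, along a subsequence, of points $(\e i,n\tau)$ with $i\in I_n\setminus W$. The section at time $t$ of a space-time set $E$ is denoted by $E(t)$.

To describe the limit we write \eqref{law} as a balance of forces. For $v>0$ define the \emph{resistance}
\begin{equation}\label{g}
g(v)=\begin{cases}\dfrac1{4\gamma}\big(6j-1+\min\{2j-1,4\alpha\gamma\}\big),\quad j=\big\lfloor\frac{\gamma v}2\big\rfloor+1,&\text{if }\gamma<\infty,\\[3mm]
\min\{v,\ \frac34v+\alpha\}&\text{if }\gamma=\infty.\end{cases}
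\end{equation}
This function is positive and nondecreasing. With $g(0-)=0$, set
\[
\V(L)=\{v\ge0:\ g(v-)\le\beta/L\le g(v+)\}.
\]
For $\gamma<\infty$ the set $\V(L)$ consists of the single value \eqref{law}, except at the jumps of \eqref{law}, which it fills. For $\gamma=\infty$ it consists of the value $\max\{\beta/L,\frac43(\beta/L-\alpha)\}$.

Given a closed initial set $C$, we define the resistances $g_C^+$ to advancing and $g_C^-$ to retreating. In the melting case $g^\pm_C(x,v)=g(v)$. In the frozen case
\begin{equation}\label{gpm}
g_C^+(x,v)=\begin{cases}g_0&x\in C,\\ g(v)&x\notin C,\end{cases}\qquad
g_C^-(x,v)=\begin{cases}g(v)&x\in C,\\ g_0&x\notin C,\end{cases}\qquad g_0=\frac3{4\gamma}-\alpha .
\end{equation}
Here $0<g_0<g(0+)$. Thus a return to the initial phase meets a resistance that does not depend on the speed. In the frozen case we also set $\kappa_0=2g_0/\beta$. We say that a polyrectangle $K$ is \emph{stable in} a set $\Omega$ if, for some $\kappa<\kappa_0$,
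\[
P(K)-P(K\setminus X)\le\kappa|X|\qquad\text{for all bounded polyrectangles }X\subset K\cap\Omega .
\]
In the melting case every polyrectangle is regarded as stable in every set.

A segment $S$ is a \emph{contact segment} of a closed space-time set $E$, at time $t_0>0$ and with velocity $V\in\RR$, if the following holds after a rotation by a multiple of $\pi/2$. We have $S=[\ell,\ell']\times\{h\}$ with $\ell<\ell'$, and for some $H>h$ the rectangles $R(t)=[\ell,\ell']\times[h+V(t-t_0),H]$ satisfy
\begin{equation}\label{contact}
E(t)\cap R(t)=\emptyset\ \text{ for all $t<t_0$ close to $t_0$},\qquad \emptyset\ne E(t_0)\cap R(t_0)\subset S .
\end{equation}

\begin{definition}\label{def}
Let $C\subset\RR^2$ be closed, with $C$ or $C^c$ bounded. Let $E\subset\RR^2\times[0,\infty)$ be closed, with $E(0)\subset C$ and $E(t)=C$ outside a fixed square. We call $E$ a \emph{subflow} from $C$ if the following conditions hold, where $v>0$ is any continuity point of $g$.
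\begin{itemize}
\item[(S1)] If $S$ is a contact segment at $t_0$ with velocity $v$, then $S\subset E(t_0)$ and $\int_Sg_C^+(\cdot,v)\le\beta$.
\item[(S2)] If $S$ is a contact segment at $t_0$ with velocity $-v$, and neither endpoint of $S$ is in $E(t_0)$, then $\int_Sg_C^-(\cdot,v)\ge\beta$.
\item[(S3)] For every $\rho>0$ there is $\theta>0$ with this property: if $t>0$ and $K$ is a polyrectangle, stable in $C^\rho$, with $\dist(K,E(t))\ge\rho$, then $K\cap E(s)=\emptyset$ for $t\le s\le t+\theta$.
\item[(S4)] For all $t,\rho>0$ and $x\in E(t)$ there is a polyrectangle $K$, stable in $\RR^2\setminus C^\rho$, with $x\in K\subset E(t)^\rho$.
\end{itemize}
A \emph{generalized motion} from a bounded set $A$ is a pair $(E,G)$ of subflows, from $\overline A$ and $\overline{A^c}$ respectively, such that $E\cup G=\RR^2\times[0,\infty)$. Its \emph{front} is $E\cap G$.
\end{definition}

Conditions (S1) and (S2) express the law of motion. In the melting case (S3) is a uniform one-sided continuity in time, and (S4) is void. In the frozen case they say that jumps do not cross stable obstacles and that favourable jumps are not delayed. Subflows on a time interval $[0,T]$ are defined in the same way.

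\begin{theorem}\label{main}
Let $\alpha,\beta>0$ and $\gamma\in(0,\infty]$. The following statements hold in each of the two cases.
\begin{itemize}
\item[\rm(i)] For any discrete motions starting from any bounded set $A$, the upper limits $E$ of $I_n$ and $G$ of $\ZZ^2\setminus I_n$ form a generalized motion from $A$.
\item[\rm(ii)] If $E$ and $G$ are subflows from $C$ and $C'$, one of which is bounded, then
\[
\dist(E(t),G(t))\ge\dist(C,C')\qquad\text{for all }t .
\]
\item[\rm(iii)] Let $A_\lambda$, for $\lambda$ in an open interval, be bounded sets with $\overline{A_\lambda}\subset\inte A_\mu$ for $\lambda<\mu$. For all but countably many $\lambda$, the generalized motion $(E,G)$ from $A_\lambda$ is unique up to space-time null sets, and its front is null. For these $\lambda$, all discrete motions starting from $A_\lambda$ satisfy, without passing to a subsequence,
\[
|U_{\lfloor t/\tau\rfloor}\triangle E(t)|\to0\qquad\text{for almost every }t>0 .
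\]
\end{itemize}
\end{theorem}

The second result compares generalized motions with \eqref{law}. A side of a polyrectangle is \emph{convex} if both its interior angles are $\pi/2$, and \emph{concave} if both are $3\pi/2$. A \emph{classical motion} on $[0,T]$ is a family of bounded polyrectangles $A(t)$, each bounded by disjoint simple closed curves, whose sides keep positive length and translate in a Lipschitz way as follows. For almost every $t$, a convex side of length $L$ moves inwards with speed in $\V(L)$, a concave one moves outwards with speed in $\V(L)$, and the other sides are at rest.

\begin{theorem}\label{poly}
{\rm(i)} Let $A(t)$ be a classical motion on $[0,T]$ that is the only one from $A(0)$ on each interval $[0,T']\subset[0,T]$. In the frozen case assume also that $A(0)$ is connected and has no concave side. Then every generalized motion from $A(0)$ satisfies $E(t)=A(t)$ and $G(t)=\overline{A(t)^c}$ on $[0,T]$.

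{\rm(ii)} In the frozen case, let $r,w,M>0$ satisfy
\begin{equation}\label{param}
\frac{2\beta\gamma}{11+4\alpha\gamma}<r-w<r+w<\frac{2\beta\gamma}{5+4\alpha\gamma}<M .
\end{equation}
Then $A(t)=Q_{r-2t/\gamma}\cup(Q_M\setminus\inte Q_{r+w-2t/\gamma})$ is the unique classical motion from $A(0)$ up to some time larger than $t_*=\gamma w/2$. However, every generalized motion from $A(0)$ satisfies
\[
E(t)=A(t)\ \text{ for }t<t_*,\qquad E(t)=Q_M\ \text{ for }t>t_*,\qquad G(t)=\overline{E(t)^c}\ \text{ for }t\ne t_* .
\]

In both {\rm(i)} and {\rm(ii)}, $|U_{\lfloor t/\tau\rfloor}\triangle E(t)|\to0$ at each of the times indicated.
\end{theorem}

For rectangles, part (i) gives the motion computed in \cite{BS}. In part (ii) an annulus of width $w$ is filled instantly at time $t_*$, so that \eqref{law} fails. If the scheme is restarted from $A(t)$ at a small time $t>0$, the jump occurs at time $t+t_*$. Hence the limit is not a semigroup on sets.

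\begin{remark}[exceptional data]
Let $\gamma<\infty$ and consider a rectangle, not a square, whose short sides have length $\beta/g(0+)$. By Theorem \ref{poly}(i), slightly larger rectangles are pinned. In slightly smaller ones the short sides move with speed $2/\gamma$ for a time bounded from below. A diagonal argument gives two sequences satisfying \eqref{init} with different limits. So the exceptions in Theorem \ref{main}(iii) are necessary. This is the non-uniqueness already noticed in \cite{BGN}.
\end{remark}

\begin{remark}[borderline and extreme cases]
If $4\alpha\tau=\e$, then Lemma \ref{types} and Theorem \ref{poly} show that the limit depends on the choice of minimizers. We do not describe choices that are neither frozen nor melting, which exist only under this exact equality.

The law for $\gamma=\infty$ was obtained in \cite{BS} by letting $\gamma\to\infty$ in \eqref{law}. Here it is derived from the scheme for any $\e\ll\tau\to0$. If $\gamma=0$ every set is pinned, by Lemma \ref{squares}(b) below with $r=r'$, which applies to squares of scaled side larger than $4\beta\tau/\e$.
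\end{remark}

\section{Structure of the minimizers}
\begin{proof}[Proof of Lemma \ref{types}]
Suppose that a weak site has changed its state at step $n$. Restoring it raises $\F$ by at most $4a$ and lowers $\sum|d|$ by at least $1$. Suppose instead that a weak site violates the melting condition. Changing its state lowers $\F$ by $4a$ and raises $\sum|d|$ by at most $1$. This proves the first assertion. If $4a=1$ both operations preserve minimality. Weak sites are not adjacent to each other, so either operation can be performed at all the sites concerned.
\end{proof}

The scheme and the two types of motion are invariant under complementation. In this section and the next two, $I_n$ denotes either the discrete motions or their complements. Accordingly $C$ is $\overline A$ or $\overline{A^c}$, and $E$ is the upper limit of $I_n$. Every node belongs to $I_n$ or to its complement, so the two upper limits cover space-time. To prove Theorem \ref{main}(i) it is therefore enough to show that $E$ is a subflow from $C$. We always take $\e$ small, and note that $b\to\infty$, $a/b\to0$ and $\e a\to0$.

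Comparing $I_n$ with $I_n\setminus X$ gives
\begin{equation}\label{min}
\sum_{i\in X}d(i)\le\F(I_n\setminus X)-\F(I_n)\qquad\text{for finite }X\subset I_n .
\end{equation}
For a strong site $i$ let $\psi(i)=d(i)+a(e_0-e_1)$, where $e_0$ and $e_1$ count the weak nearest neighbours of $i$ outside and inside $I_n$. So $\psi=d$ on nodes and $|\psi-d|\le2a$ on links. For sets of strong sites, \eqref{min} becomes
\begin{equation}\label{mins}
\sum_{i\in X}\psi(i)\le b\big(P_s(I_n\setminus X)-P_s(I_n)\big)\qquad\text{for finite }X\subset I_n\setminus W .
\end{equation}
In the frozen case $\psi\ge1$ on nodes outside $I_{n-1}$, and $\psi\ge1-2a>0$ on links outside $I_{n-1}$.

We estimate the right-hand sides line by line, using an elementary fact.
\begin{itemize}
\item[(L)] Deleting from a set all its sites in a finite interval of a row or column raises the number of cut bonds on that line by at most $2$. It does not raise it unless the whole interval and its two neighbours belong to the set.
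\end{itemize}

\begin{lemma}\label{squares}
{\rm(a)} If $I_{n-1}$ is contained in a coordinate square, so is $I_n$.

{\rm(b)} Let $i\in\ZZ^2$ and let $0\le r\le r'$ be integers with $(r'-r+1)(2r+1)>4b$. If $I_{n-1}$ misses $i+Q_{r'}$, then $I_n$ misses $i+Q_r$.

{\rm(c)} Let $\rho\ge12\e$. If $\e I_m$ misses $x+Q_\rho$, then $\e I_n$ misses $x+Q_{\rho/2}$ for $0\le(n-m)\tau\le\rho^2/(16\beta)$.
\end{lemma}

\begin{proof}
(a) By (L), deleting the sites outside the square does not raise $\F$. Since $d>0$ there, \eqref{min} shows that there are none.

(b) Let $X=I_n\cap(i+Q_r)$. At most $\#X/(2r+1)$ rows of the square are contained in $X$, and likewise for columns. By \eqref{min} and (L), $(r'-r+1)\#X\le4b\,\#X/(2r+1)$. Hence $X=\emptyset$.

(c) Take $i$ with $\|\e i-x\|\le\e$. Start from the radius $\lfloor\rho/\e\rfloor-1$ and reduce it by $\lfloor4b\e/\rho\rfloor$ at each step. The total reduction is at most $\rho/(4\e)$. So the radius remains at least $\rho/(2\e)+1$, and (b) applies at each step.
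\end{proof}

By (a), applied to $I_n$ or to its complement, $E(t)=C$ outside a fixed square. By (c) and \eqref{init}, $E(0)\subset C$.

We call a set \emph{regular} if every link whose two neighbouring nodes are in the same state is also in that state. For a regular set $I$ with nodes $N$ we have $P_s(I)=p(N)$, where $p(N)$ is the number of links with exactly one neighbouring node in $N$.

\begin{lemma}\label{regular}
For small $\e$ all the sets $I_n$ with $n\ge1$ are regular.
\end{lemma}

\begin{proof}
Apply Lemma \ref{squares}(b) to the complements, with $r=\lceil2\sqrt b\,\rceil$ and $r'=2r$. It shows that every site outside $I_n$ is within distance $4\sqrt b+2$ of $\ZZ^2\setminus I_{n-1}$. Suppose that a link is in $I_n$ and its two nodes are not. Then \eqref{min} for this link gives $-4\sqrt b-3\le-2b+2a$, which is false for small $\e$. The opposite situation is symmetric.
\end{proof}

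To treat the two cases together, we call \emph{active} all sites in the melting case, and the strong sites in the frozen case.

\begin{lemma}\label{active}
Let $Z\subset\RR^2\times(0,\infty)$ be compact and disjoint from $E$. There is $\eta>0$ such that, for small $\e$, no active site $i\in I_n$ has $(\e i,n\tau)$ within distance $\eta$ of $Z$.
\end{lemma}

\begin{proof}
For strong sites this follows from the definition of $E$, with some $2\eta$ in place of $\eta$. For weak sites it then follows from the melting condition.
\end{proof}

\section{The law of motion}
This section is devoted to (S1) and (S2). We first examine the step at which $I_n$ enters a rectangle. Below, rectangles with integer vertices are identified with the sites they contain.

\begin{lemma}\label{adv}
Let $R=[l,l']\times[k',k'']$, with $l,l'$ odd, $l'-l>2a$ and $k'$ even. Suppose that $R$ contains no active site of $I_{n-1}$. Suppose also that it contains active sites of $I_n$, but none on its top row. Then there is an even $k\in[k',k''-2]$ such that all strong sites of $\Pi=[l,l']\times\{k,k+1\}$ belong to $I_n$, and
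\begin{align}
\sum_{\Pi\setminus W}d+\sum_{\Pi\cap W}\min\{d,4a\}&\le2b+2a&&\text{in the melting case,}\label{advm}\\
\sum_{\Pi\setminus W}\psi&\le2b&&\text{in the frozen case.}\label{advf}
\end{align}
\end{lemma}

\begin{proof}
Consider the melting case. For even $k\ge k'$ we delete $X=I_n\cap([l,l']\times[k,k''])$. The \emph{balance} of a column is the resulting change of $\F$ on it. The balance of a row is the change of $\F$ on it, minus the sum of $d$ over its sites in $X$. By \eqref{min} the balances have nonnegative sum.

Call a row \emph{full} if all its sites in $R$ belong to $I_n$. We use (L) and the bound $d\ge1$ on $R$. Columns have nonpositive balance, since their top sites are not in $I_n$. A row that is not full has nonpositive balance, which is negative if the row meets $X$. A full even row meeting $X$ has balance at most $2a-(l'-l+1)<0$. Taking $k=k'$, we conclude that some odd row is full.

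Now let $k+1$ be the highest full odd row. Its balance is less than $2b$, and all other balances are nonpositive. If a site of $\Pi$ in row $k$ is not in $I_n$, the deletion removes at least two cut bonds from its column and creates none. For a link this would give a balance at most $-2b$, which is impossible. So the missing sites of $\Pi$ are weak; let $e$ be their number. Their columns contribute at most $-2ae$, and the change of $\F$ on row $k$ is at most $2a-2ae$. Therefore
\[
0\le2b+2a-4ae-\sum_{\Pi\cap I_n}d,
\]
which implies \eqref{advm}.

In the frozen case we delete only the strong sites of $X$, and use \eqref{mins} and $\psi>0$ on $R\setminus W$. Only odd lines now contribute to the change of energy. As before there is a highest full odd row $k+1$, and the links of $\Pi$ in row $k$ belong to $I_n$. For this $k$ the deletion raises $P_s$ by at most $2$, which gives \eqref{advf}.
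\end{proof}

\begin{lemma}\label{ret}
Let $l<l'$ and $k$ be odd, and let $\Pi=[l,l']\times\{k,k+1\}$. Suppose that $I_n$ contains a node of $\Pi$, no site of $\Pi$ in the columns $l,l'$, and no site of $[l,l']\times\{k+2\}$. Then
\begin{equation}\label{retin}
2b\le\sum_{\Pi\cap I_n}(-d)\qquad\text{and}\qquad 2b\le\sum_{(\Pi\cap I_n)\setminus W}(-\psi).
\end{equation}
\end{lemma}

\begin{proof}
Deleting $\Pi\cap I_n$ removes at least two cut bonds from row $k$. By (L) it does not raise their number on any other line. Deleting only the strong sites has the same effect on odd lines. Apply \eqref{min} and \eqref{mins}.
\end{proof}

We now construct the discrete barriers. Rotations by $\pi/2$ preserve the scheme. So let $S$ and $R(t)$ be as in \eqref{contact}, with $V=v$ for (S1) and $V=-v$ for (S2). Set
\[
j=\Big\lfloor\frac{v\tau}{2\e}\Big\rfloor+1,\qquad c_j=6j-1+\min\{2j-1,4a\}=\min\{8j-2,\ 6j-1+4a\}.
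\]
Since $v$ is a continuity point of $g$, we have
\begin{equation}\label{lim}
\frac{\e c_j}{4\tau}\to g(v),\qquad \e j\to0,\qquad\text{and in the frozen case}\quad\frac{\e(3-4a)}{4\tau}\to g_0 .
\end{equation}
In the frozen case $c_j=6j-1+4a$. Let $\Lambda\ge1$ be a bound for $2j\e/\tau$ independent of $\e$.

Fix a small $\sigma\in(0,(H-h)/2)$ and let $\Sigma=[\ell,\ell']\times[h+\sigma,H]$. For (S2) we add to $\Sigma$ the two segments $\{\ell,\ell'\}\times[h-\sigma,H]$. In both situations $\Sigma$ is a compact set disjoint from $E(t_0)$. Choose $t_1\in(0,t_0)$ such that $\Lambda(t_0-t_1)<\sigma/2$, $E(t_1)\cap R(t_1)=\emptyset$, and $E(t)\cap\Sigma=\emptyset$ on $[t_1,t_0]$. Let $n_1=\lceil t_1/\tau\rceil$. By Lemma \ref{active} there is $\eta\in(0,\sigma/2)$ such that, for small $\e$,
\begin{align}
&\e I_{n_1}\text{ has no active site in }R(t_1)^\eta,\label{free1}\\
&\e I_n\text{ has no active site in }\Sigma^\eta\text{ for }t_1\le n\tau\le t_0+\eta.\label{free2}
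\end{align}
Let $l$ and $l'$ be the least and greatest odd integers in $\e^{-1}[\ell-\eta,\ell'+\eta]$. For $n\ge n_1$ set
\[
R_n=[l,l']\times[k_n,\lfloor H/\e\rfloor],\qquad k_{n+1}-k_n=\begin{cases}2j-2&\text{for (S1)},\\-2j&\text{for (S2)}.\end{cases}
\]
Here $k_{n_1}$ is the least integer, even for (S1) and odd for (S2), such that $\e k_{n_1}\ge h+V(t_1-t_0)-\eta$.

In both situations $\e(k_{n+1}-k_n)\le V\tau$, so $\e k_n\le h-\eta+o(1)$ when $n\tau\to t_0$. Moreover $\e k_n\ge h-\sigma$ for $t_1\le n\tau\le t_0+o(1)$. The set $E(t_0)$ meets $S$, and by regularity each link of $I_n$ is next to a node of $I_n$. Hence, along a subsequence, $R_n$ contains a node of $I_n$ for some $n$ with $n\tau\to t_0$.

Let $n$ be the first index at which $R_n$ contains an active site of $I_n$ (for (S1)) or a node of $I_n$ (for (S2)). By \eqref{free1}, $n>n_1$. We shall find a strip $\Pi=[l,l']\times\{k,k+1\}$ with $|\e k-h|\le\sigma$. We cover it by the \emph{blocks} $\{m,m+1\}\times\{k,k+1\}$, with $m\in[l,l']$ odd. Each block has one node, one weak site, and one link in each row.

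In the frozen case we call a block \emph{far} if $\dist((\e m,h),C)>2\sigma$. By \eqref{init}, for small $\e$ no weak site within distance $2j$ of a far block ever belongs to the evolving set. Note that
\begin{equation}\label{count}
2\e\,\#\{\text{blocks}\}\to|S|+2\eta,\qquad 2\e\,\#\{\text{far blocks}\}\ge|S\setminus C^{3\sigma}|-o(1).
\end{equation}

\begin{proof}[Proof of {\rm(S1)}]
The rectangle $R_{n-1}\supset R_n$ has no active site of $I_{n-1}$. By \eqref{free2} and $\e a\to0$, Lemma \ref{adv} applies to $R_n$. It gives a strip $\Pi$ with $k\ge k_n$ and $|\e k-h|\le\sigma$, whose upper row belongs to $I_n$. Hence every point of $S\times\{t_0\}$ is within distance $\sigma$ of $E$. As $\sigma$ is arbitrary, $S\subset E(t_0)$.

All terms in \eqref{advm} and \eqref{advf} are positive, so we may discard the $O(j)$ blocks within distance $2j$ of the ends of $\Pi$. Since $k-2j+2\ge k_{n-1}$, in the melting case the remaining blocks satisfy
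\begin{equation}\label{depth}
d\ge2j\ \text{ on row }k+1,\qquad d\ge2j-1\ \text{ on row }k.
\end{equation}
Each of them contributes at least $c_j$ to \eqref{advm}. Multiplying by $\e^2/(2\tau)$ and using \eqref{lim} and \eqref{count}, we obtain $g(v)|S|\le\beta$.

In the frozen case each remaining block contributes at least $1+2(1-2a)=3-4a$ to \eqref{advf}. If it is far, then \eqref{depth} holds and $\psi=d+2a$ on its links, so it contributes at least $6j-1+4a=c_j$. In the limit,
\[
g_0|S|+(g(v)-g_0)\,|S\setminus C^{3\sigma}|\le\beta .
\]
Since $C$ is closed, letting $\sigma\to0$ gives the claim.
\end{proof}

\begin{proof}[Proof of {\rm(S2)}]
Let $k$ be the highest row of $R_n$ containing a node of $I_n$. By \eqref{free2}, $|\e k-h|\le\sigma$, and the sites of $\Pi$ in the columns $l,l'$ are not in $I_n$. By regularity $I_n$ misses $[l,l']\times\{k+2\}$. So Lemma \ref{ret} applies.

Row $k+2j$ is an odd row of $R_{n-1}$. It has no node of $I_{n-1}$ between $l$ and $l'$, and by regularity no link either. Hence on $\Pi$ we have $-d\le2j$ in row $k$ and $-d\le2j-1$ in row $k+1$. Each block thus contributes at most $8j-2$ to the first sum in \eqref{retin}, and at most $6j-1+4a$ to the second. So $2b\le c_j\#\{\text{blocks}\}$, and in the limit $\beta\le g(v)(|S|+2\eta)$.

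In the frozen case every strong site of a far block is at distance $1$ from a weak site outside $I_{n-1}$. Hence $-\psi\le1$ on its node and $-\psi\le1-2a$ on its links. Such a block contributes at most $3-4a$ to the second sum, so
\[
\beta\le g(v)(|S|+2\eta)-(g(v)-g_0)\,|S\setminus C^{3\sigma}| .
\]
In both cases we conclude by letting $\sigma\to0$.
\end{proof}

\section{The conditions at jumps}
We now prove (S3) and (S4). In the frozen case set
\[
b'=b-\frac{1-2a}2,\qquad\kappa_\e=\frac{3-4a}{2\e b'},\qquad\text{so that }\kappa_\e\to\kappa_0 .
\]
For a set $Y$ of nodes, $Y^*$ denotes $Y$ together with all the adjacent links. For a polyrectangle $X$, we denote by $N(X)$ the set of nodes $i$ with $|\e(i+Q_1)\cap X|>0$.

\begin{lemma}\label{dry}
In the frozen case, let $n\ge1$ and let $X\subset U_n$ be a bounded polyrectangle.

{\rm(a)} If $N(X)^*\cap I_{n-1}=\emptyset$, then $P(U_n\setminus X)-P(U_n)\ge\kappa_\e|X|$.

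{\rm(b)} If no weak site at distance $1$ from $N(X)$ is in $I_0$, then $P(U_n\setminus X)-P(U_n)\ge-\kappa_\e|X|$.
\end{lemma}

\begin{proof}
Write $N=N_n$ and let $Y\subset N(X)\subset N$. Let $m_0,m_1,m_2$ be the numbers of links joining a node of $Y$ to a node of $Y$, to a node of $N\setminus Y$, and to a node outside $N$, respectively. Then $4\#Y=2m_0+m_1+m_2$ and $q:=p(N\setminus Y)-p(N)=m_1-m_2$. Therefore
\[
m_0+m_1=2\#Y+\tfrac q2,\qquad m_0+m_2=2\#Y-\tfrac q2 .
\]
In (a) we delete $Y^*\cap I_n$, which includes all links of the first two kinds. The result is a regular set with nodes $N\setminus Y$. So \eqref{mins} gives $bq\ge\#Y+(1-2a)(m_0+m_1)$.

In (b) we delete $Y$ and the links of $I_n$ of the first and third kinds. The result is again regular. Now $\psi\ge-1$ on $Y$ and $\psi\ge-(1-2a)$ on the adjacent links. So $bq\ge-\#Y-(1-2a)(m_0+m_2)$.

With the upper sign in (a) and the lower sign in (b), we have proved that
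\begin{equation}\label{nodes}
b'\big(p(N\setminus Y)-p(N)\big)\ge\pm(3-4a)\#Y .
\end{equation}
We apply this to $Y_z=\{i\text{ node}:\e i+z\in X\}$ and average over $z\in(-\e,\e)^2$. The average of $\#Y_z$ is $|X|/(4\e^2)$, and $p(N)=P(U_n)/(2\e)$. With $D=U_n\setminus X$, the average of $p(N\setminus Y_z)$ is
\[
\frac{|D\triangle(D+(2\e,0))|+|D\triangle(D+(0,2\e))|}{4\e^2}\le\frac{P(D)}{2\e}.
\]
Both assertions follow.
\end{proof}

\begin{proof}[Proof of {\rm(S3)}]
Define $\theta$ by $2\theta=(\rho/4)^2/(16\beta)$, and let $t$ and $K$ be as in (S3). Every point of $K$ is interior to some translate $K'=K+z$ with $\|z\|<\rho/2$. It is therefore enough to prove that $E(s)$ misses $\inte K'$ for $t<s\le t+\theta$. Note that $K'$ is stable in $C^{\rho/2}$ and that $\dist(K',E(t))>\rho/2$.

Let $m=\lfloor t/\tau\rfloor$ and consider the indices $n$ with $0\le(n-m)\tau\le2\theta$. Either $K'$ is bounded or the sets $\e I_n$ are uniformly bounded. So by Lemma \ref{active} the set $\e I_m$ has no active site in $(K')^{\rho/2}$. In the melting case Lemma \ref{squares}(c) concludes the proof.

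In the frozen case, $\e I_m$ misses $x+Q_{\rho/4}$ for each $x\in K'\setminus C^{\rho/2}$. Lemma \ref{squares}(c) then gives $U_n\cap K'\subset C^{\rho/2}$. We show by induction that
\begin{equation}\label{ind}
I_n\cap N(K')^*=\emptyset .
\end{equation}
This implies the claim, and it holds for $n=m$. Assume it for $n-1$, and let $X$ be the closure of the interior of $U_n\cap K'$. By Lemma \ref{dry}(a), the submodularity of the perimeter and the stability of $K'$,
\[
\kappa_\e|X|\le P(U_n\setminus K')-P(U_n)\le P(K')-P(K'\setminus U_n)\le\kappa|X|,
\]
where $\kappa<\kappa_0$ depends only on $K$. For small $\e$ we get $|X|=0$, that is, $N_n\cap N(K')=\emptyset$. A link of $I_n\cap N(K')^*$ would then have a node outside $I_n$, so deleting it would not raise $P_s$. Since $\psi>0$ on it, this contradicts \eqref{mins}, and \eqref{ind} follows.
\end{proof}

\begin{proof}[Proof of {\rm(S4)}]
In the melting case take $K=x+Q_\rho$. In the frozen case, along a subsequence there are $n$ and $x_\e\in U_n$ with $(x_\e,n\tau)\to(x,t)$. A fixed square $Q$ contains $C$, $E(t)$ and $U_n$, or contains their complements. By compactness, $U_n\subset E(t)^{\rho/2}$ for small $\e$.

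Let $\Phi(y)=x+\lambda(y-x_\e)$. Fix $\lambda>1$ so close to $1$ that, for small $\e$, the maps $\Phi$ and $\Phi^{-1}$ move the points of $Q$ by less than $\rho/2$. Then $K=\Phi(U_n)$ satisfies $x\in K\subset E(t)^\rho$. If $X\subset K\setminus C^\rho$ is a bounded polyrectangle, then $\Phi^{-1}(X)\subset U_n\setminus C^{\rho/2}$. By \eqref{init}, Lemma \ref{dry}(b) applies to this set, and scaling gives
\[
P(K)-P(K\setminus X)\le\frac{\kappa_\e}\lambda|X| .
\]
Since $\kappa_\e/\lambda<\kappa_0$ for small $\e$, the set $K$ is stable in $\RR^2\setminus C^\rho$.
\end{proof}

This completes the proof of Theorem \ref{main}(i).

\section{Comparison and uniqueness}
\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Fix a finite $\delta$ with $0<\delta\le\dist(C,C')$, and set $\Delta(t,s)=\dist(E(t),G(s))$. This function is lower semicontinuous, the distance is attained when it is finite, and $\Delta(0,0)\ge\delta$. By the definition of the resistances,
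\begin{equation}\label{order}
g_C^-(x,v)\le g_{C'}^+(y,v)\qquad\text{if }\|x-y\|<\delta,
\end{equation}
because $x\in C$ then implies $y\notin C'$. The same holds with $C$ and $C'$ exchanged. The argument below also applies to subflows on a bounded time interval.

\smallskip
\emph{Step 1. If $\Delta(t,t)>0$ on $[0,T]$, then $\Delta(T,T)\ge\delta$.}
Suppose not, and choose $\eta>0$ with $\Delta(T,T)+\eta T<\delta$. Let $(t_0,s_0)$ minimize
\[
\Delta(t,s)+\eta t+\nu(t-s)^2
\]
on $[0,T]^2$. As $\nu\to\infty$, the minimum points accumulate only at points $(t,t)$ with $\Delta(t,t)<\delta$, hence with $t>0$. By lower semicontinuity we can fix $\nu$ so that $t_0,s_0>0$ and $\Delta_0:=\Delta(t_0,s_0)\in(0,\delta)$. Set $v_2=-2\nu(t_0-s_0)$ and $v_1=\eta-v_2$. Minimality gives
\begin{align*}
\Delta(t,s_0)&\ge\Delta_0+v_1(t_0-t)-\nu(t_0-t)^2,\\
\Delta(t_0,s)&\ge\Delta_0+v_2(s_0-s)-\nu(s_0-s)^2 .
\end{align*}
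Since $v_1+v_2>0$, we may assume that $v_2>0$, exchanging $E$ and $G$ if necessary. Pick a continuity point $v$ of $g$ with $\max\{0,-v_1\}<v<v_2$. For $s<s_0$ and $t<t_0$ close to $s_0$ and $t_0$ we then have
\begin{equation}\label{slopes}
\Delta(t_0,s)>\Delta_0+v(s_0-s),\qquad\Delta(t,s_0)>\Delta_0-v(t_0-t).
\end{equation}

Take $x\in E(t_0)$ at distance $\Delta_0$ from $G(s_0)$. The set $G(s_0)$ meets the square $x+Q_{\Delta_0}$ only on its boundary. Suppose that it meets it only at vertices. By \eqref{slopes}, a side through such a vertex is a contact segment of $G$ with velocity $v$, the test rectangle being half of the square. By (S1) this side is contained in $G(s_0)$, which is a contradiction. So, after a rotation, there are $y\in G(s_0)$ and $r$ with
\[
y_2=x_2-\Delta_0,\qquad|y_1-x_1|<r<\Delta_0 .
\]

Let $X=\{\xi:(\xi,x_2)\in E(t_0)\}$, and let $J$ be the connected component of the closed set $X+[-r,r]$ that contains $x_1$. Consider a non-degenerate compact interval $J'\subset J$ containing $y_1$. The points of $J'\times(y_2,x_2]$ are at distance less than $\Delta_0$ from $E(t_0)$, so they are not in $G(s_0)$. By \eqref{slopes}, $G(s)$ misses $J'\times[y_2-v(s_0-s),x_2]$ for $s<s_0$ close to $s_0$. Hence $J'\times\{y_2\}$ is a contact segment of $G$ with velocity $v$. Since $g^+_{C'}(\cdot,v)$ has a positive lower bound, (S1) shows that $J$ is bounded. Taking $J'=J$, we get
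\begin{equation}\label{concave}
J\times\{y_2\}\subset G(s_0),\qquad\int_Jg_{C'}^+((\xi,y_2),v)\,d\xi\le\beta .
\end{equation}

Let $J_0$ be $J$ shortened by $r/2$ at each end. The points of $X\cap J$ are at distance at least $r$ from the ends of $J$. So $x_1\in J_0$, and the endpoints of $J_0$ are not in $X$. By the inclusion in \eqref{concave}, $E(t_0)$ misses $J_0\times[y_2,x_2)$. By the same inclusion and \eqref{slopes}, $E(t)$ misses $J_0\times[y_2,x_2-v(t_0-t)]$ for $t<t_0$ close to $t_0$. Hence $J_0\times\{x_2\}$ is a contact segment of $E$ with velocity $-v$. Now (S2), \eqref{order} and \eqref{concave} give the contradiction
\[
\beta\le\int_{J_0}g_C^-((\xi,x_2),v)\,d\xi\le\int_{J_0}g_{C'}^+((\xi,y_2),v)\,d\xi<\int_Jg_{C'}^+((\xi,y_2),v)\,d\xi\le\beta .
\]

\smallskip
\emph{Step 2. $\Delta(t,t)$ never vanishes.}
Otherwise there is a first time $T>0$ at which it does. By Step 1, $\Delta(t,t)\ge\delta$ for $t<T$. Let $x\in E(T)\cap G(T)$. By symmetry we may assume that $\dist(x,C)\ge\delta/2$. Let $\rho=\delta/8$, let $\theta$ satisfy (S3) for both subflows, and fix $t\in(0,T)$ with $T-t\le\theta$.

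The square $x+Q_\rho$ is stable in $C^\rho$, because it does not meet that set. Since it meets $E(T)$, by (S3) there is $x'\in E(t)$ with $\|x-x'\|<2\rho$. Let $K$ be given by (S4) at $(x',t)$, and set $K'=K+x-x'$. Then $x\in K'\subset E(t)^{3\rho}$, so $\dist(K',G(t))\ge\rho$. Moreover $K'$ is stable in $\RR^2\setminus C^{3\rho}$, which contains $(C')^\rho$. Condition (S3) for $G$ gives $x\notin G(T)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
By Lemma \ref{types} and part (i), we can fix a generalized motion $(E_\lambda,G_\lambda)$ from each $A_\lambda$. Let $(E,G)$ be any generalized motion from $A_\lambda$. For $\lambda'<\lambda<\lambda''$, part (ii) gives
\begin{equation}\label{sandwich}
E_{\lambda'}\subset G^c\subset E\subset G_{\lambda''}^c\subset E_{\lambda''}.
\end{equation}
The function $\lambda\mapsto\int_{E_\lambda}e^{-t}\,dx\,dt$ is therefore nondecreasing. It is finite, so it is continuous outside a countable set. At a continuity point, \eqref{sandwich} shows that both $E$ and $G^c$ coincide with $E_\lambda$ up to null sets. This proves uniqueness, and shows that the front is null.

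Now let $(E,G)$ be the upper limits of a sequence of discrete motions. If $x\notin E(t)$, then eventually $x\notin U_{\lfloor t/\tau\rfloor}$. If $x\notin G(t)$, then eventually $x\in U_{\lfloor t/\tau\rfloor}$. By dominated convergence,
\begin{equation}\label{L1}
|U_{\lfloor t/\tau\rfloor}\triangle E(t)|\to0\qquad\text{whenever }|E(t)\cap G(t)|=0 .
\end{equation}
Fubini's theorem concludes the proof.
\end{proof}

\section{Motion of polyrectangles}
\begin{lemma}\label{class}
Let $A(t)$ be a classical motion. Let $E(t)=A(t)$ for all $t$, or $E(t)=\overline{A(t)^c}$ for all $t$, and set $C=E(0)$. In the frozen case assume that all convex sides of $E(t)$ lie in $C$. Then $E$ satisfies {\rm(S1)--(S3)}.
\end{lemma}

\begin{proof}
Both families move by the same rule. The speeds are bounded by some $\Lambda$, so $E(s)\subset E(t)^{\Lambda(s-t)}$ for $s>t$. This gives (S3). In what follows we use that $\V$ has closed graph and is locally bounded.

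Let $S$ be as in \eqref{contact} with $V=v$, and let $x\in S\cap E(t_0)$. Then $x\notin E(t)$ for $t<t_0$ close to $t_0$, so $x$ lies on a concave side $\Gamma$ of $E(t_0)$. The points just above $S$ are not in $E(t_0)$. Hence $\Gamma$ is horizontal, with $E(t_0)$ below it, and its endpoints are not in $S$. Thus $S\subset\Gamma$. Just before $t_0$ the height of this side is less than $h-v(t_0-t)$, so $\max\V(|\Gamma|)\ge v$. This gives $g(v)|\Gamma|\le\beta$, and (S1) follows because $g_C^+\le g$.

Let $S$ be as in (S2). Any component of $S\cap E(t_0)$ is a convex side $\Gamma$. Just before $t_0$ its height is less than $h+v(t_0-t)$, so $\min\V(|\Gamma|)\le v$. This gives $g(v)|\Gamma|\ge\beta$, and (S2) follows because $g_C^-=g$ on $\Gamma$.
\end{proof}

We shall also use that a bounded polyrectangle $X$ satisfies
\begin{equation}\label{proj}
P(X)\ge2(|\pi_1X|+|\pi_2X|),
\end{equation}
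where $\pi_1,\pi_2$ are the coordinate projections. Equality holds if $\partial X$ is a simple closed curve without concave sides. Indeed, such a curve has exactly four convex sides, joined by monotone staircases. So the perimeter of such a set cannot be lowered by enlarging it.

\begin{proof}[Proof of Theorem \ref{poly}]
(i) In the melting case, Lemma \ref{class} shows that $A(t)$ and $\overline{A(t)^c}$ are subflows. In the frozen case $A(t)\subset A(0)$, and $\overline{A(t)^c}$ has no convex side, so the lemma applies again. Condition (S4) holds with $K$ equal to the set itself. For $A(t)$ the stability requirement is empty, and for its complement it follows from \eqref{proj} with $\kappa=0$.

The positions of the sides solve a differential inclusion whose right-hand side is upper semicontinuous, with nonempty compact convex values. For such inclusions local solutions exist. Moreover, if the solution from a given datum is unique and exists on $[0,T]$, then solutions from nearby data exist on $[0,T]$ and converge to it uniformly \cite[\S\S7--8]{F}.

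Move all sides of $A(0)$ outwards, or inwards, by a small $\delta$. We obtain classical motions $A_{\pm\delta}(t)$ on $[0,T]$ that converge to $A(t)$, and the previous argument applies to them. By Theorem \ref{main}(ii), $E(t)$ misses $\overline{A_\delta(t)^c}$ and $G(t)$ misses $A_{-\delta}(t)$. Hence $E(t)\subset A(t)$ and $G(t)\subset\overline{A(t)^c}$. These inclusions are equalities, because $E(t)$ and $G(t)$ are closed and cover the plane.

\smallskip
(ii) By \eqref{param}, $\V(2M)=\{0\}$, and $\V(L)=\{2/\gamma\}$ for $L$ in a neighbourhood of $[2(r-w),2(r+w)]$. This proves the assertion on the classical motion. Define the closed space-time sets
\[
\tilde E(t)=\begin{cases}A(t)&t<t_*,\\ Q_M&t\ge t_*,\end{cases}\qquad
\tilde G(t)=\begin{cases}\overline{A(t)^c}&t\le t_*,\\ \overline{Q_M^c}&t>t_*.\end{cases}
\]
We check that they are subflows from $C=A(0)$ and $C'=\overline{A(0)^c}$.

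For $t\le t_*$ the convex sides of $A(t)$ lie in $C$. Those of $\overline{A(t)^c}$ form $\partial Q_{r+w-2t/\gamma}$ and lie in $C'$. A contact segment of $\tilde E$ at a time $t_0\ge t_*$, or of $\tilde G$ at a time $t_0>t_*$, is also one of the stationary square $Q_M$ or of its closed complement. So Lemma \ref{class} gives (S1) and (S2).

For (S4) take $K=\tilde E(t)$ or $K=\tilde G(t)$. Before the jump, an admissible deletion from $\tilde E(t)$ enlarges the square hole $Q_{r+w-2t/\gamma}$. One from $\tilde G(t)$ enlarges the square $Q_{r-2t/\gamma}$ within $\inte Q_r$. In both situations the other boundary curves are untouched, so the perimeter does not decrease, by \eqref{proj}. After the jump, an admissible deletion from $Q_M$ only creates holes, and there is none from $\overline{Q_M^c}$.

For (S3) take $\theta<\gamma\rho/2$. The speed bound settles every situation except that of $\tilde E$ with $t<t_*\le s\le t+\theta$. Let $K$ be stable in $C^\rho$, with $\dist(K,A(t))\ge\rho$. Then $X=K\cap Q_M$ is a union of components of $K$, and
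\[
X\subset Q_{r+w-2t/\gamma-\rho}\subset Q_r\subset C .
\]
Stability gives $P(X)\le\kappa_0|X|$, and $\kappa_0<2g(0+)/\beta<1/r$ by \eqref{param}. On the other hand, \eqref{proj} gives $P(X)\ge2|X|/r$. Hence $X=\emptyset$, as required.

The same construction applies to the parameters $(r\pm\delta,\,w\mp2\delta,\,M\pm\delta)$ for small $\delta$. Comparing with these motions as in (i) and letting $\delta\to0$, we find that every generalized motion from $A(0)$ coincides with $(\tilde E,\tilde G)$ for $t\ne t_*$.

The last assertion of the theorem follows from Theorem \ref{main}(i) and \eqref{L1}.
\end{proof}

\end{document}
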